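\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\H{{\mathbf{H}}}
\def\R{{\mathbf{R}}}
\def\Z{{\mathbf{Z}}}
\def\Ima{\mathrm{Im}\,}
\def\Rea{\mathrm{Re}\,}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\title{The least number of spherical quadrilaterals\\ with three non-integer angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Eremenko, Gabrielov and Tarasov estimated from below the number of spherical
quadrilaterals with given modulus and given angles, exactly one of which is a
multiple of $\pi$. They conjectured that their estimate is exact. We prove an
upper estimate for the minimum of this number over all moduli. It shows that
their estimate never differs from the minimum by more than two, and that it is
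exact whenever a certain integer determined by the angles is odd. For each even
value of this integer starting from four we disprove the conjecture, so the
difference two does occur.
\end{abstract}

\section{Introduction}

By a {\em spherical quadrilateral} we mean a closed disk with four marked
boundary points $a_0,a_1,a_2,a_3$, the {\em corners}, and a metric of curvature
$1$ which is conic at the corners and makes the {\em sides} $L_j=(a_{j-1},a_j)$
geodesic. Indices are taken modulo $4$, and the unit for angles is $\pi$.
Quadrilaterals are counted up to isometries which respect the labels.

We denote the angles at $a_0,a_1,a_2,a_3$ by $\alpha,\gamma,\beta,n$.
Here $n\geq2$ is an integer and $\alpha,\beta,\gamma$ are not. Thus $\gamma$ is
opposite to the integer angle. We assume that
\begin{equation}\label{unit}
\Sigma:=\cos^2\pi\alpha+\cos^2\pi\beta+\cos^2\pi\gamma
-2(-1)^n\cos\pi\alpha\cos\pi\beta\cos\pi\gamma<1,
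\end{equation}
since otherwise only finitely many conformal moduli can occur
\cite[Theorem 2.3]{EGT3}. For each modulus there are at most $n$ quadrilaterals.
Let $M$ be the minimum of their number over all moduli.

Eremenko, Gabrielov and Tarasov proved \cite[Theorem 7.8]{EGT3} that
\begin{equation}\label{lower}
M\geq n-2[\rho/2],\qquad \rho=\min\{n,\,1+[\gamma],\,[\delta_*]\},
\end{equation}
where $\delta_*=\frac12\max\{0,\,1+[\gamma]+n-[\alpha]-[\beta]\}$ and $[x]$ is
the integer part. In Section 2 of that paper they conjectured that this
estimate is exact. Quadrilaterals with two integer angles were treated in
\cite{EGT2}, and generic ones in \cite{Gab}. Eremenko and Tarasov \cite{ET}
counted the metrics on the sphere with three non-integer angles, without the
requirement of symmetry. Chen and Zhang \cite{CZ} found the exact number of
metrics with one singularity on a rectangular torus. We know of no earlier proof
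or disproof of the conjecture.

Put
\begin{equation}\label{kappa}
\delta=\frac{n+\gamma-\alpha-\beta}2,\qquad
\kappa=\max\left\{0,\left[\tfrac12\min\{n,\gamma,\delta\}\right]\right\}.
\end{equation}
Our results are these (Theorems \ref{count} and \ref{counter}).
\begin{itemize}
\item For all angles, $M\leq n-2\kappa\leq n-2[\rho/2]+2$.
\item The conjecture is true when $\rho$ is odd, and when $\gamma>n+\alpha+\beta$.
\item For every even $\rho\geq4$ and every $n>\rho$ the conjecture is false:
$M=n-\rho+2$ on a non-empty open set of angles.
\end{itemize}
In the remaining cases $\rho$ is even, and we locate $M$ only within two.
Example \ref{ex} shows that $M$ is then not in general a function of the
integer parts of the angles.

We obtain non-real values of the accessory parameter as fixed points of
holomorphic self-maps of the disk. The tools are classical: Klein's oscillation
numbers, the Hermite--Biehler argument, conformal maps onto combs (see
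\cite{EY}), and Wolff's approximation of fixed points. Hadamard products in the
accessory parameter also play a role in \cite{CZ}.

The paper is arranged as follows. Section \ref{sec:eq} recalls the equation for
the accessory parameter, and section \ref{sec:W} restates it in terms of
Wronskians. Sections \ref{sec:deg} and \ref{sec:comb} describe the zeros of these
Wronskians and the associated comb. Non-real roots are constructed in section
\ref{sec:nonreal}. In section \ref{sec:count} we count quadrilaterals and give
the counterexamples; their construction uses only section \ref{sec:eq}.

\section{The angles and the accessory parameter}\label{sec:eq}

Place the corners at $a_0=s>0$, $a_1=\infty$, $a_2=-1$, $a_3=0$, so that $s$
parametrizes the modulus. Put $p(z)=z(z+1)(z-s)$, $N=n-1$ and
$\sigma=\delta-\gamma$. The developing map is a ratio of solutions of Heun's
equation
\begin{equation}\label{heun}
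p\left\{y''+\left(\frac{1-n}z+\frac{1-\beta}{z+1}+\frac{1-\alpha}{z-s}\right)y'\right\}
+\big((\delta-N)(\sigma-N)z+\lambda\big)y=0 .
\end{equation}
The coefficients of a solution $\sum c_jz^j$ satisfy
\begin{equation}\label{rec}
s(j+1)(N-j)c_{j+1}+(\lambda-d_j)c_j+(j-1+\delta-N)(j-1+\sigma-N)c_{j-1}=0,
\end{equation}
where $d_j=j(N+\alpha-j)-sj(N+\beta-j)$. So logarithms at $0$ are absent exactly
when $G(\lambda)=0$, where $G$ is the characteristic polynomial of a tridiagonal
matrix with diagonal $d_0,\dots,d_N$ and products of opposite off-diagonal entries
\begin{equation}\label{q}
q_j=s(j+1)(N-j)(j+\delta-N)(j+\sigma-N),\qquad 0\leq j<N.
\end{equation}
Under (\ref{unit}), the quadrilaterals with given angles and given $s$ correspond
bijectively to the distinct real roots of $G$; see \cite[Section 2]{EGT3} and
\cite[Section 6]{ET}.

The identity
\begin{equation}\label{factor}
\Sigma-1=\big(\cos\pi\gamma-(-1)^n\cos\pi(\alpha+\beta)\big)
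\big(\cos\pi\gamma-(-1)^n\cos\pi(\alpha-\beta)\big)
\end{equation}
shows that (\ref{unit}) implies
\begin{equation}\label{NR}
n\pm\alpha\pm\beta\pm\gamma\notin2\Z .
\end{equation}
In particular, $\delta$ and $\sigma$ are not integers.

\begin{lemma}\label{rho}
Under (\ref{unit}) we have $\kappa\geq[(\rho-1)/2]$.
\end{lemma}

\noindent{\em Proof.}
We may assume $\rho\geq1$. As $n\geq\rho$ and $\gamma>\rho-1$, it is enough to
show that $\delta>[\delta_*]-1$. If $a,b,c$ are the fractional parts of
$\alpha,\beta,\gamma$, then $2\delta=2\delta_*-(1+a+b-c)$. For odd $2\delta_*$
this gives $\delta>\delta_*-3/2=[\delta_*]-1$. For even $2\delta_*$,
(\ref{unit}) and (\ref{factor}) give
$$(\cos\pi c+\cos\pi(a+b))(\cos\pi c+\cos\pi(a-b))<0.$$
The first factor is the smaller one, so it is negative. Hence $a+b<1+c$, and
$\delta>\delta_*-1$. \hfill$\square$
\medskip

In sections \ref{sec:W}--\ref{sec:nonreal} we assume (\ref{NR}) instead of
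(\ref{unit}). We also assume $\kappa\geq1$, so that $\delta>2$.

\section{Wronskians of recessive solutions}\label{sec:W}

The substitution $u=z^{(1-n)/2}(z+1)^{(1-\beta)/2}(z-s)^{(1-\alpha)/2}y$ gives
\begin{equation}\label{normal}
u''+\left(Q(z)+\lambda/p(z)\right)u=0,
\end{equation}
where $Q$ is real, rational and independent of $\lambda$. At a finite corner with
angle $\theta$ the exponents are $(1\pm\theta)/2$. At infinity solutions behave
like $z^{(1\pm\gamma)/2}$. On the two sides adjacent to $a_j$ let $\eta_j$ be the
{\em recessive} solution, normalized by $\eta_j\sim|z-a_j|^{(1+\theta)/2}$ for
$j\ne1$ and by $\eta_1\sim|z|^{(1-\gamma)/2}$. Write $[u,v]=u'v-uv'$, and put
$$D_j(\lambda)=[\eta_{j-1},\eta_j]\quad\mbox{on } L_j,\qquad j=1,2,3,4.$$

We use the following standard facts of Sturm--Liouville theory. At a regular
point, $\eta_j$ and $\eta_j'$ are entire functions of $\lambda$ of order at most
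$1/2$. The zeros of $D_j$ are real and simple, and depend continuously on $s$.
They form a sequence tending to $+\infty$ for $j=1,3$, where $p>0$, and to
$-\infty$ for $j=2,4$. For $\lambda$ outside the smallest ray containing these
zeros, $\eta_{j-1}$ and $\eta_j$ do not vanish on $L_j$, and $D_j>0$ if $\lambda$
is real. On the complement of this ray we take the branch of $\arg D_j$ which
vanishes for real $\lambda$.

Let $\H$ be the upper half-plane of the variable $\lambda$. Define
$$F=\frac{D_2D_4}{D_1D_3},\qquad
\pi\Theta=\arg D_2+\arg D_4-\arg D_1-\arg D_3,\qquad
w=\log|F|+i\pi\Theta.$$
By the Hadamard products, $\pi\Theta$ is the sum of the angles under which the
rays $[x,+\infty)$ and $(-\infty,x']$ are seen from $\lambda\in\H$, where $x$ runs
over the zeros of $D_1D_3$ and $x'$ over those of $D_2D_4$. So $\Theta$ is
positive and harmonic in $\H$, and $\Theta\to+\infty$ as $\lambda\to\infty$. In
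the lower half-plane $\Theta<0$. The boundary value of $\Theta$ from $\H$ at a
real point is called its {\em level}. It is the number of zeros of $D_1D_3$ on
the left of the point plus the number of zeros of $D_2D_4$ on the right.

Put $\tau_0=e^{i\pi(1+\alpha)/2}$, $\tau_1=e^{i\pi(\gamma-1)/2}$,
$\tau_2=e^{i\pi(1+\beta)/2}$ and $\tau_3=e^{i\pi(1+n)/2}$. Let $u_j$ be the
solution in $\Ima z>0$ which equals $\eta_j$ on $L_{j+1}$. It equals
$\tau_j\eta_j$ on $L_j$, so $[u_{j-1},u_j]=\tau_jD_j$. Pl\"ucker's identity gives
$$[u_0,u_2][u_1,u_3]=\tau_1\tau_3D_1D_3-\tau_0\tau_2D_2D_4 .$$
Let $E_0=\bar\tau_0\tau_3[u_0,u_2]$, and let $E_1$ be the multiple of $[u_1,u_3]$
by a unimodular constant for which
\begin{equation}\label{pluecker}
E_0E_1=e^{i\pi\delta/2}D_1D_3+e^{-i\pi\delta/2}D_2D_4 .
\end{equation}
With the notation $f^*(\lambda)=\overline{f(\bar\lambda)}$, put
$$B=\frac{E_1}{E_1^*},\qquad
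\zeta=\frac{E_0E_1}{E_0^*E_1^*}=\frac{e^{i\pi\delta}+F}{1+e^{i\pi\delta}F}.$$
Finally, let $\tilde D_2$ and $\tilde D_4$ be obtained from $D_2$ and $D_4$ by
replacing $\eta_2$ and $\eta_0$, respectively, by the Frobenius solutions
$\tilde\eta_2$ and $\tilde\eta_0$ with the other exponent.

\begin{lemma}\label{values}
The functions $E_0,E_1$ have no real zeros, and no two of the $D_j$ have a common
zero. At all zeros of $D_j$ the function $B$ takes one value $B_j$, independent of
$s$, and
$$B_1\neq B_3,\quad B_2\neq B_4,\quad B_1/B_2=e^{-2\pi i\sigma},\quad
B_3/B_4=e^{-2\pi i\delta}.$$
Moreover, $B=B_1$ at the real zeros of $\tilde D_4$, and $B=B_3$ at the real zeros
of $\tilde D_2$.
\end{lemma}

\noindent{\em Proof.}
If $D_j=D_{j+1}=0$, then one solution is recessive at three corners. It is then
an eigenvector of the monodromy at the fourth corner too. So it is a polynomial
times a product of powers $(z-a_i)^{(1\pm\theta)/2}$, and its order at infinity
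contradicts (\ref{NR}). Since $\delta\notin\Z$, it follows that the right side of
(\ref{pluecker}) has no real zeros.

At a zero of $D_j$ we have $u_j=r\tau_ju_{j-1}$ with real $r\ne0$. Hence
$[u_1,u_3]$ is a real multiple of
$$\tau_0\tau_1,\quad \tau_3/\tau_2,\quad \tau_2\tau_3,\quad \tau_1/\tau_0
\qquad\mbox{for}\quad j=1,2,3,4,\quad\mbox{respectively}.$$
The $B_j$ are proportional to the squares of these numbers. With (\ref{NR}) this
gives the four relations, and so excludes common zeros of $D_j$ and $D_{j+2}$. At
a real zero of $\tilde D_4$, the solution $u_3$ is a real multiple of
$\tau_0\tilde\eta_0$ on $L_1$, so $[u_1,u_3]\in\tau_0\tau_1\R$. At a real zero of
$\tilde D_2$, the solution $u_1$ is a real multiple of $\tau_2\tilde\eta_2$ on
$L_3$, so $[u_1,u_3]\in\tau_2\tau_3\R$. \hfill$\square$

\begin{lemma}\label{blaschke}
The function $B$ is a non-constant Blaschke product in $\H$. Its zeros are the
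points where $w=i\pi(\delta+1+2m)$, $m=0,1,2,\dots$.
\end{lemma}

\noindent{\em Proof.}
Let $\lambda$ be non-real. As $z$ runs over $L_j$, the increment of
$\arg\eta_{j-1}$ is $\arg D_j$ and that of $\arg\eta_j$ is $-\arg D_j$. Indeed,
these equalities hold modulo $2\pi$, and they extend by continuity from the real
values of $\lambda$ outside the ray.

Suppose that $E_1(\lambda)=0$. Then $u_1$ is recessive at $a_1$ and $a_3$, is not
recessive at $a_0$ and $a_2$, and has no zeros on the sides. We apply the argument
principle to it in $\Ima z>0$. The sides contribute $\pi\Theta$, and the
semicircles around the corners contribute
$$\frac\pi2\big((1-\gamma)-(1+n)-(1-\alpha)-(1-\beta)\big)=-\pi(1+\delta).$$
Hence $\Theta=\delta+1+2m$, where $m\geq0$ is the number of zeros of $u_1$. In
particular $\lambda\in\H$. If $E_0(\lambda)=0$, the same count for $u_0$ gives
$\Theta=\delta-1-2m$ with $m\geq0$.

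By (\ref{pluecker}), the zeros of $E_0E_1$ in $\H$ are the points where
$F=-e^{i\pi\delta}$. So the zeros of $E_1$ are as stated. As $E_1$ has order less
than $1$, its Hadamard product shows that $B$ is a Blaschke product. It is not
constant since $B_1\neq B_3$. \hfill$\square$
\medskip

We denote by $\omega$ and $\chi$ continuous branches of $\arg B$ and $\arg\zeta$
on the real line. By Lemma \ref{blaschke}, $\omega'>0$.

\begin{lemma}\label{fixed}
If $\lambda\in\H$ and $B(\lambda)=\zeta(\lambda)\neq0$, then $G(\lambda)=0$.
\end{lemma}

\noindent{\em Proof.}
The assumption gives $E_0=E_0^*$. Near $0$ on $L_3$ write
$\eta_2=|z|^{(1-n)/2}f(z)+C\eta_3\log|z|$, where $f$ is holomorphic at $0$.
Continuing through the upper half-plane, we get on $L_4$
$$\tau_3u_2=(-1)^nz^{(1-n)/2}f(z)+C\eta_3(\log z-i\pi).$$
Since $E_0=[\eta_0,\tau_3u_2]$, we have $E_0-E_0^*=2\pi iCD_4$. Thus $C=0$. As
$\eta_2$ and $\eta_3$ are independent, no solution contains a logarithm.
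\hfill$\square$
\medskip

The substitution $z\mapsto-z/s$ replaces $(\alpha,\beta,s,\lambda)$ by
$(\beta,\alpha,1/s,-\lambda/s)$. It exchanges $D_1$ with $D_2$ and $D_3$ with
$D_4$, up to positive factors, and replaces $F$ by $1/F$. The corresponding
reflection $\lambda\mapsto-\bar\lambda/s$ of $\H$ preserves $\Theta$, $|\zeta|$
and, by Lemma \ref{blaschke}, $|B|$. We refer to this as the {\em symmetry}.

\section{Degeneration of the modulus}\label{sec:deg}

By Lemma \ref{values}, the order of the zeros of $D_1,\dots,D_4$ on the real line
does not depend on $s$. Neither do the increments of $\omega$ between them. We
find both by letting $s\to0$. Write
$$\lambda=\frac{(N+\alpha)^2-\nu^2}4,\qquad
\frac1{\varphi(a,b,c)}=\Gamma\left(\frac{1+a+b+c}2\right)
\Gamma\left(\frac{1+a+b-c}2\right).$$
Notice that $\lambda$ increases when $\nu>0$ decreases.

\begin{lemma}\label{limit}
As $s\to0$, the following limits hold locally uniformly in $\Rea\nu>0$, up to
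zero-free holomorphic factors independent of $s$:
\begin{align*}
s^{(\nu-\alpha)/2}D_1&\to\varphi(\alpha,\nu,n)\varphi(\gamma,\nu,\beta),&
D_2&\to\varphi(\gamma,\beta,\nu),\\
s^{(\nu-n)/2}D_3&\to\varphi(n,\nu,\alpha)\varphi(\beta,\nu,\gamma),&
s^{-(n+\alpha)/2}D_4&\to\varphi(n,\alpha,\nu),\\
s^{(\alpha-n)/2}\tilde D_4&\to\varphi(n,-\alpha,\nu),&
\tilde D_2&\to\varphi(\gamma,-\beta,\nu).
\end{align*}
No pole of $F$ escapes to $\nu=+\infty$, and all zeros of $F$ stay in $\nu>1/2$.
\end{lemma}

\noindent{\em Proof.}
For fixed $z$, equation (\ref{normal}) tends to the hypergeometric equation with
exponent differences $\nu,\beta,\gamma$, and $\eta_1,\eta_2$ converge. For fixed
$z/s$ it tends to the one with differences $n,\alpha,\nu$, and
$s^{-(1+n)/2}\eta_3$ and $s^{-(1+\alpha)/2}\eta_0$ converge. By Gauss's formula,
two Frobenius solutions of a hypergeometric equation, with signed exponent
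differences $a$ and $b$, have Wronskian
$\pm\Gamma(1+a)\Gamma(1+b)\varphi(a,b,c)$, where $c$ is the third difference. This
gives the limits of $D_2,D_4,\tilde D_2,\tilde D_4$.

The sides $L_1$ and $L_3$ cross the neck $Rs\leq|z|\leq1/R$, where $R$ is large.
There $v=|z|^{-1/2}u$, as a function of $x=\log|z|$, satisfies
$$v_{xx}=\big(\nu^2/4+O(|z|+s/|z|)\big)v,$$
and the error term has integral $O(1/R)$. Let first $s\to0$ and then $R\to\infty$.
Gronwall's inequality shows that throughout the neck
$$|z/s|^{-\nu/2}(v,v_x)=C(1,\nu/2)+o(1),\qquad
|z|^{\nu/2}(v,v_x)=C'(1,-\nu/2)+o(1)$$
for the normalized inner solution (divided by $s^{-1/2}$) and for the outer
solution, respectively. Here $C$ and $C'$ are the dominant coefficients of the
limit solutions, given by Gauss's formula. Taking the Wronskian at $|z|=\sqrt s$
gives the limits of $D_1$ and $D_3$.

For a fixed large $\nu$ the limit solutions are positive, and the same estimates
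show that $\eta_0$ and $\eta_2$ have no zeros on $L_1$ and $L_3$ for small $s$.
For $\nu=1/2$ the solutions $\eta_1$ and $\eta_3$ have no zeros on $L_2$ and
$L_4$. The last statement now follows from Sturm's theorem. \hfill$\square$
\medskip

Thus $s^{-\nu}F$ has a meromorphic limit. By Hurwitz's theorem, the zeros of $F$
tend to the points
\begin{equation}\label{zeros}
\nu=\beta+\gamma+1+2m\quad(D_2),\qquad \nu=n+\alpha+1+2m\quad(D_4),\qquad m\geq0.
\end{equation}
The leftmost poles tend to the positive numbers among
\begin{equation}\label{poles}
\begin{array}{lll}
n-\alpha-1-2m,&\beta-\gamma-1-2m&\quad(D_1),\\
\gamma-\beta-1-2m,&\alpha-n-1-2m&\quad(D_3),
\end{array}
\end{equation}
and the other poles lie further to the right. All these limit points are
distinct by (\ref{NR}). Put
$$\mu=\max\{\sigma,\delta-n\},\qquad h_0=\max\{0,[\mu]\},$$
and let $\{x\}$ denote the fractional part.

\begin{lemma}\label{levels}
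As $\lambda$ runs over the real line, the level first descends to $h_0$, then
alternates finitely many times between $h_0$ and $h_0+1$, and then ascends to
infinity. For $\ell>h_0$ let $I^-_\ell$ and $I^+_\ell$ be the intervals of level
$\ell$ in the descent and in the final ascent. Let $J$ be the first interval of
level $h_0$.

a) If $\mu<0$, the increment of $\omega$ on $J$ is at least $2\pi$.

b) If $\mu>0$, this increment is at least $2\pi(1-\{\mu\})$. The increment from
the left end of $I^-_{h_0+1}$ to the right end of $J$ is at least $2\pi$. So is
the increment from the left end of $J$ to the right end of $I^+_{h_0+1}$.
\end{lemma}

\noindent{\em Proof.}
As $(n-\alpha)+(\gamma-\beta)=2\delta>4$, the first pole tends to
$\nu_0=\max\{n-\alpha,\gamma-\beta\}-1>1$. It is the right end of $J$.

Suppose that $n-\alpha>\gamma-\beta$. Then $\delta-n<0$, the first pole is a zero
of $D_1$, and the zeros of $D_4$ have $\nu>\nu_0+2$. The poles outside the
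progression $\nu_0-2m$ lie to the right of all zeros of $F$. The zeros of $D_2$
have $\nu=\nu_0+2-2\sigma+2m$. Exactly $h_0$ of them have $\nu<\nu_0$, and these
alternate with the poles $\nu_0-2m$. This proves the first statement.

A real zero of $\tilde D_4$ tends to $\nu_0+2$. By Lemma \ref{values}, $\omega$
increases by at least $2\pi$ from this point to the first pole. If $\sigma<0$,
this point is in $J$, which proves a). If $\sigma>0$, then $\mu=\sigma$, the left
end of $J$ is a zero of $D_2$, and the point is in $I^-_{h_0+1}$. The increment on
$J$ is then positive and congruent to $\arg(B_1/B_2)=-2\pi\sigma$. This proves the
first two statements of b).

If $n-\alpha<\gamma-\beta$, the argument is the same with
$D_3,D_4,D_2,\tilde D_2,\delta-n$ in place of $D_1,D_2,D_4,\tilde D_4,\sigma$. The
last statement of b) follows from the second one by symmetry, since it is enough
to prove it with the last interval of level $h_0$ in place of $J$.
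\hfill$\square$

\section{The comb}\label{sec:comb}

For $\ell>h_0$, the images $w(I_\ell^-)$ and $w(I_\ell^+)$ are horizontal rays on
the line $\Ima w=\pi\ell$, going to the left and to the right. We call them
{\em slits} and denote their union by $T_\ell$. We show that the slits become
shorter when $\ell$ increases by two.

\begin{lemma}\label{inj}
Fix $s$. Let $\lambda,\hat\lambda$ be real points which are neither zeros nor
poles of $F$. If $F(\lambda)=F(\hat\lambda)$ and $B(\lambda)=B(\hat\lambda)$, then
$\lambda=\hat\lambda$.
\end{lemma}

\noindent{\em Proof.}
A hat marks the objects related to $\hat\lambda$. The solutions $u_0,\dots,u_3$
are pairwise independent, and their cross-ratio is a constant multiple of $F$. So
there is a linear map $\Lambda$ between the two spaces of solutions which preserves
Wronskians and satisfies $\Lambda u_j=c_j\hat u_j$. The products
$c_{j-1}c_j=D_j/\hat D_j$ are real. The product $c_1c_3=E_1/\hat E_1$ is real
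because $B=\hat B$. Hence the $c_j$ are all real or all imaginary, and after
multiplying $\Lambda$ by $i$ if necessary we may assume that they are real.

The function $\Phi=(u\,\Lambda v-v\,\Lambda u)/[u,v]$ does not depend on the basis
$u,v$. The basis $\eta_{j-1},\eta_j$ shows that $\Phi$ is real on $L_j$. So $\Phi$
extends by reflection to the plane minus the corners. A basis containing $u_j$
shows that $\Phi=O(|z-a_j|)$ at the three finite corners and $\Phi=O(|z|)$ at
infinity. Hence $\Phi=0$. Thus $u/v=\Lambda u/\Lambda v$, and equality of the
Schwarzian derivatives gives $\lambda=\hat\lambda$. \hfill$\square$

\begin{lemma}\label{nested}
For $\ell>h_0$ we have $T_{\ell+2}\subset T_\ell+2\pi i$.
\end{lemma}

\noindent{\em Proof.}
By symmetry it is enough to treat the left slits. On $I^-_\ell$ regard $|F|$ as a
function $f_\ell$ of $\omega$. It is positive inside its interval and vanishes at
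the ends. If this interval were longer than $2\pi$, then
$f_\ell(x+2\pi)-f_\ell(x)$ would change sign, contrary to Lemma \ref{inj}. So $B$
maps $I_\ell^-$ bijectively onto an open arc $A_\ell$ of the unit circle, with
ends in $\{B_2,B_4\}$. We regard $f_\ell$ as a function on $A_\ell$.

Read the zeros of $F$ from right to left. By (\ref{zeros}), they first belong to
one of $D_2,D_4$, and then to $D_2$ and $D_4$ alternately. Therefore
$A_{\ell+2}\subset A_\ell$, and these arcs do not depend on $s$.

The sign of $F$ is the same on $I_\ell^-$ and $I^-_{\ell+2}$. By Lemma \ref{inj},
$f_\ell-f_{\ell+2}$ does not vanish on $A_{\ell+2}$, so its sign is constant and
independent of $s$. If $A_{\ell+2}\neq A_\ell$, the sign is positive, as one sees
near an end of $A_{\ell+2}$ lying in $A_\ell$. If the arcs coincide, it is the
sign of $\max f_\ell-\max f_{\ell+2}$. This is positive for small $s$, because
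$s^{-\nu}F$ converges and $I^-_{\ell+2}$ corresponds to larger $\nu$ than
$I^-_\ell$. Thus $\max f_{\ell+2}<\max f_\ell$ for all $s$. \hfill$\square$

\begin{lemma}\label{comb}
We have $\Theta>h_0$ in $\H$. The function $w$ takes in $\H$ exactly once each
value $w_0$ with $\Ima w_0>\pi(h_0+1)$ which is not on a slit. It takes no value on
a slit.
\end{lemma}

\noindent{\em Proof.}
The first statement is the minimum principle. For the second, apply the argument
principle in a large half-disk, with small half-disks around the zeros and poles
of $F$ removed. Let $\ell<\Ima w_0/\pi<\ell+1$ with an integer $\ell>h_0$. The image
of the boundary crosses the ray $w_0+[0,\infty)$ only near a pole at which the
level rises from $\ell$ to $\ell+1$. There is one such pole by Lemma \ref{levels},
so $w_0$ is taken once. The winding number is locally constant, so the same is
true for the points off $T_\ell$ on the lines $\Ima w=\pi\ell$, $\ell>h_0+1$.

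Suppose that $w_0\in T_\ell$ is taken at $\lambda_0\in\H$. Moving $w_0$ slightly
along the slit, we may assume that $w_0=w(x)$, where $x\in I_\ell^\pm$ and
$w'(x)>0$. Then the values just above $w_0$ are taken both near $\lambda_0$ and
near $x$, a contradiction. \hfill$\square$

\begin{prop}\label{shift}
There is a holomorphic map $S:\H\to\H$ such that $w\circ S=w+2\pi i$, and
$|B\circ S|\leq|B|$.
\end{prop}

\noindent{\em Proof.}
For $\lambda\in\H$, the point $w(\lambda)+2\pi i$ lies above the line
$\Ima w=\pi(h_0+2)$. By Lemmas \ref{comb} and \ref{nested} it is not on a slit.
So it has a unique preimage $S(\lambda)$, which depends holomorphically on
$\lambda$. Since $\delta>h_0$, the zeros of $B$ are simple by Lemma \ref{comb}.
By Lemma \ref{blaschke}, $B\circ S$ vanishes at all of them. As $|B\circ S|<1$ and
$B$ is a Blaschke product, $|B\circ S|\leq|B|$. \hfill$\square$

\section{Non-real values of the accessory parameter}\label{sec:nonreal}

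Put $h=[\delta]+1-2\kappa$. By (\ref{kappa}),
$h+\{\delta\}\geq1+\max\{0,\mu\}$. Therefore
\begin{equation}\label{h}
h\geq h_0+1,\qquad\mbox{and}\qquad \{\delta\}\geq\{\mu\}\quad
\mbox{if } h=h_0+1 \mbox{ and }\mu>0 .
\end{equation}
For the $\kappa$ values $j=h,h+2,\dots,[\delta]-1$ let
$$\Omega_j=\{\lambda\in\H: j<\Theta<j+1\}.$$
By Lemma \ref{comb}, $F$ maps the bounded domain $\Omega_j$ conformally onto the
half-plane which contains $-e^{i\pi\delta}=e^{i\pi(j+\{\delta\})}$. So $\zeta$ maps
$\Omega_j$ conformally onto the unit disk. The ray $\arg F=\pi j$ corresponds to a
boundary arc of length $2\pi(1-\{\delta\})$. Put
$$g_j=B\circ(\zeta|_{\Omega_j})^{-1}.$$
The map $S$ sends $\Omega_j$ onto $\Omega_{j+2}$ and preserves $\zeta$. By Lemma
\ref{blaschke} and Proposition \ref{shift},
\begin{equation}\label{dom}
0<|g_j|\leq|g_h|<1 .
\end{equation}

The real points of level at most $h+1$ fill an interval $K$, apart from finitely
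many zeros and poles of $F$. By the maximum and minimum principles,
$\{\lambda\in\H:\Theta<h+3/2\}$ is a simply connected domain adjacent to $K$. It
contains $\Omega_h$ and no zeros of $B$. So there is a branch of
$$v=-i\log g_h,\qquad \Ima v>0,$$
such that $v\circ\zeta$ tends to $\omega$ at the real boundary points of
$\Omega_h$.

We call a real point $x$ {\em slow} if $\omega'(x)\leq\chi'(x)$ and a small upper
half-disk centered at $x$ lies in $\Omega_h$. Then $g_h$ is analytic at
$\zeta(x)$, and
$$|g_h'(\zeta(x))|=\omega'(x)/\chi'(x)\leq1.$$
A slow point has level $h$ or $h+1$, or it separates intervals of these two
levels. So it is not in the closure of $J$.

\begin{lemma}\label{noslow}
If there are no slow points, then $G$ has a root in each $\Omega_j$.
\end{lemma}

\noindent{\em Proof.}
For $0<r<1$, Rouch\'e's theorem gives a solution $z_r$ of $z=rg_j(z)$. If the
$z_r$ accumulate inside the disk as $r\to1$, then $g_j$ has a fixed point, and
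Lemma \ref{fixed} gives a root of $G$.

Otherwise $|z_r|\to1$, and $|g_h(z_r)|>|z_r|$ by (\ref{dom}). The corresponding
points $\lambda_r\in\Omega_h$ satisfy $|B|>|\zeta|\to1$, so they accumulate at a
real point $x$. Near $x$,
$$\log|B|=-(\omega'(x)+o(1))\Ima\lambda,\qquad
\log|\zeta|=-(\chi'(x)+o(1))\Ima\lambda .$$
Hence $\chi'(x)\geq\omega'(x)>0$. Then $|\zeta|<1$ in a small upper half-disk at
$x$. This half-disk meets $\Omega_h$, so it lies in $\Omega_h$, and $x$ is slow.
\hfill$\square$

\begin{lemma}\label{both}
For no $s$ are there slow points on both sides of $J$.
\end{lemma}

\noindent{\em Proof.}
Let $x_1$ and $x_2$ be slow points on the left and on the right of $J$, and put
$\xi_i=\zeta(x_i)$. The Schwarz--Pick inequality for $v$ reads
$$\frac{|v(z_1)-v(z_2)|^2}{4\,\Ima v(z_1)\,\Ima v(z_2)}\leq
\frac{|z_1-z_2|^2}{(1-|z_1|^2)(1-|z_2|^2)} .$$
Take $z_i=r\xi_i$ and let $r\to1$. As $|g_h'(\xi_i)|\leq1$, we obtain
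\begin{equation}\label{chord}
\omega(x_2)-\omega(x_1)\leq|\xi_1-\xi_2|\leq2 .
\end{equation}
If $\mu<0$, this contradicts Lemma \ref{levels}a. Let $\mu>0$. By Lemma
\ref{levels}b, both points lie strictly between the left end of $I^-_{h_0+1}$ and
the right end of $I^+_{h_0+1}$. Therefore $h=h_0+1$, and both points have level
$h$. Then $\xi_1$ and $\xi_2$ lie in an open arc of length $2\pi(1-\{\delta\})$.
By (\ref{h}) and Lemma \ref{levels}b,
$$|\xi_1-\xi_2|<2\pi(1-\{\delta\})\leq2\pi(1-\{\mu\})\leq\omega(x_2)-\omega(x_1),$$
contrary to (\ref{chord}). \hfill$\square$

\begin{lemma}\label{ends}
For small $s$ there is a slow point on the right of $J$. For large $s$ there is
one on the left.
\end{lemma}

\noindent{\em Proof.}
Let $x$ be the pole which separates $I_h^+$ and $I_{h+1}^+$. It is the $(h+1)$-st
pole from the left. A small upper half-disk at $x$ lies in $\Omega_h$, and
$\chi'(x)>0$. The list (\ref{poles}) contains at least
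$$(n-\alpha-1)/2+(\gamma-\beta-1)/2=\delta-1$$
positive numbers, hence at least $[\delta]\geq h+1$ of them. So for small $s$ each
of $I_h^+$ and $I_{h+1}^+$ contains a point with a fixed $\nu>0$, at which
$F\to0$ as $s\to0$.

Use $t=1/F$ as the coordinate in $\Omega_h$, so that $\Omega_h$ becomes a
half-plane. The right slits $w(I_h^+)$ and $w(I_{h+1}^+)$, together with $t=0$,
cover an interval $-R<t<R$, where $R\to\infty$ as $s\to0$. By Lemma \ref{comb},
$\Ima v\to0$ on this interval, so $v$ extends across it by reflection. The
oscillation of $v$ there is at most the increment of $\omega$ on $K$, which is
independent of $s$. The Nevanlinna representation gives
$$|v'(t)|=a+\int_{|y|\geq R}\frac{dm(y)}{(y-t)^2}\geq\frac14|v'(0)|,
\qquad -R<t<R,$$
with $a\geq0$ and a positive measure $m$. Hence $v'(0)=O(1/R)$. The ratio
$\omega'(x)/\chi'(x)$ is a fixed multiple of $|v'(0)|$, so $x$ is slow for small
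$s$. The second statement follows by symmetry. \hfill$\square$

\begin{thm}\label{nonreal}
Let $n\geq2$ be an integer, and let $\alpha,\beta,\gamma$ be positive non-integers
satisfying (\ref{NR}). Then for all $s$ in some open interval, $G$ has at least
$\kappa$ distinct roots in $\H$.
\end{thm}

\noindent{\em Proof.}
We may assume $\kappa\geq1$. Consider the set of $s$ for which there is a slow
point on the right of $J$, and the similar set for the left. Both are closed in
$(0,\infty)$. Indeed, slow points stay in the bounded interval $K$, and at a limit
of slow points $\chi'\geq\omega'>0$, so the limit is slow. The two sets are
non-empty by Lemma \ref{ends} and disjoint by Lemma \ref{both}. Hence their union
has a non-empty open complement in $(0,\infty)$. For $s$ in this complement,
Lemma \ref{noslow} gives a root in each of the $\kappa$ disjoint domains
$\Omega_j$. \hfill$\square$

\section{Counting quadrilaterals}\label{sec:count}

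\begin{thm}\label{count}
Suppose that the angles satisfy (\ref{unit}). Then for an open interval of moduli
there are at most $n-2\kappa$ quadrilaterals, and
$$n-2[\rho/2]\leq M\leq n-2\kappa\leq n-2[\rho/2]+2 .$$
If $\rho$ is odd, or if $\gamma>n+\alpha+\beta$, then $M=n-2[\rho/2]$.
\end{thm}

\noindent{\em Proof.}
The first inequality is (\ref{lower}). The polynomial $G$ is real and has degree
$n$, so Theorem \ref{nonreal} gives the second one. Lemma \ref{rho} gives the
third one, and gives $\kappa\geq[\rho/2]$ for odd $\rho$. If
$\gamma>n+\alpha+\beta$, then $\delta>n$ and $\kappa=[n/2]\geq[\rho/2]$.
\hfill$\square$

\begin{thm}\label{counter}
Let $k\geq2$ and $n>2k$. There is a non-empty open set of $(\alpha,\beta,\gamma)$
which satisfy (\ref{unit}) and for which $\rho=2k$ and $M=n-2k+2$. It contains the
points
\begin{equation}\label{angles}
\beta=n-2k+1-\alpha,\qquad\gamma=2k-1+\varepsilon,
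\end{equation}
for every sufficiently small $\alpha>0$ and all $0<\varepsilon<\varepsilon_0(\alpha)$.
\end{thm}

\noindent{\em Proof.}
Put $m=2k-1$. For a real polynomial $P$, let $V(P)$ be the number of its real
roots of odd multiplicity. This number is lower semicontinuous on monic polynomials
of a given degree. After the substitution $\lambda=(1+s)x$ and division by
$(1+s)^n$, the polynomial $G$ depends continuously on $s\in[0,\infty]$. We first
consider the parameters
$$\gamma=m,\qquad\beta=n-m-\alpha,\qquad0\leq\alpha<1,$$
for which $\delta=m$ and $\sigma=0$. We show that for small $\alpha>0$
\begin{equation}\label{V}
V(G)\geq n-m+1\qquad\mbox{for all } s\in[0,\infty].
\end{equation}

{\bf 1.} Let $0<s<\infty$. By (\ref{q}), $q_j>0$ for $j<N-m$, and $q_{N-m}=0$. So
$G=G_1G_2$, where $G_1$ corresponds to the indices $0\leq j\leq N-m$ and has $n-m$
simple real roots, and $\deg G_2=m$. By (\ref{rec}), a root of $G_1$ gives a
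polynomial solution $Y$ of (\ref{heun}), with $Y(0)=1$ and $\deg Y\leq n-m-1$.

The substitution $y=(z-s)^\alpha(z+1)^\beta\hat y$ gives an equation of the same
form with $-\alpha$, $-\beta$ and $\lambda-N(\alpha-s\beta)$ in place of $\alpha$,
$\beta$ and $\lambda$. Its matrix has $\hat d_j=d_{N-j}-N(\alpha-s\beta)$ and
$\hat q_j=q_{N-1-j}$. So a root of $G_2$ gives a solution
$(z-s)^\alpha(z+1)^\beta P$, where $P$ is a polynomial with $P(0)=1$ and
$\deg P\leq m-1$. The Wronskian of two solutions of (\ref{heun}) is a constant
multiple of
\begin{equation}\label{wr}
z^{n-1}(z+1)^{\beta-1}(z-s)^{\alpha-1}.
\end{equation}

{\bf 2.} {\em If $\alpha=0$ and $0<s\leq\infty$, then $G_1$ and $G_2$ have no
common root.} For finite $s$, a common root would give two polynomial solutions,
which are independent since $\deg Y<\beta$. But (\ref{wr}) has a pole at $s$. For
$s=\infty$ the rescaled roots are $-j(N+\beta-j)$. Those with indices $j\neq j'$
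coincide only if $j+j'=2n-m-1$, which is impossible when $j\leq N-m$ and
$j'\leq N$. In particular, the roots of $G_1$ are simple for $s=\infty$ too. As $m$
is odd, $V(G)\geq n-m+1$ for $\alpha=0$ and $0<s\leq\infty$.

{\bf 3.} {\em If $0<\alpha<1$ and $0<s<\infty$, there is at most one common root.}
A common root gives a non-constant ratio of solutions
$f=(z-s)^\alpha(z+1)^\beta P/Y$. By (\ref{wr}), $f'=O(z^{n-1})$ at $0$. For two
common roots we get $f/\hat f=P\hat Y/(\hat PY)=1+O(z^n)$. The polynomial
$P\hat Y-\hat PY$ has degree at most $n-2$, so it vanishes. Thus $f=\hat f$, and
the two roots coincide.

{\bf 4.} For $\alpha=s=0$ the roots of $G_2$ are $j(N-j)$, $n-m\leq j\leq N$. Each
is simple or double. Since $n-m\geq2$, those with $j=N$ and $j=N-1$ are simple. As
$m$ is odd, there are at least three simple roots. So there is $s_0>0$ such that
$V(G_2)\geq3$ for $s\leq s_0$ and small $\alpha$. By step 3, for $0<s\leq s_0$ and
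small $\alpha>0$,
$$V(G)\geq(n-m)+3-2=n-m+1.$$
For $s=0$ and $0<\alpha<1$, all roots $j(N+\alpha-j)$ of $G$ are real and distinct.
On the compact set $[s_0,\infty]$, inequality (\ref{V}) holds for small $\alpha$
by step 2 and semicontinuity. This proves (\ref{V}).

{\bf 5.} Fix such an $\alpha>0$. By compactness and semicontinuity, (\ref{V}) holds
for all angles close to $(\alpha,n-m-\alpha,m)$. For the angles (\ref{angles}),
formula (\ref{factor}) gives
$$\Sigma-1=(1-\cos\pi\varepsilon)(\cos2\pi\alpha-\cos\pi\varepsilon),$$
which is negative for $0<\varepsilon<2\alpha<1$. Moreover, $1+[\gamma]=\delta_*=2k$,
so $\rho=2k$. These properties persist in a neighborhood. There $M\geq n-2k+2$ by
(\ref{V}), and equality holds by Theorem \ref{count}. \hfill$\square$

\begin{example}\label{ex}
{\rm For $n=5$ and $k=2$, Theorem \ref{counter} gives angles with $[\alpha]=0$,
$[\beta]=1$, $[\gamma]=3$ for which there are at least three quadrilaterals of
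every modulus, while (\ref{lower}) guarantees one. The angles $\alpha=1/2$,
$\beta=3/2$, $\gamma=7/2$ have the same integer parts and satisfy (\ref{unit}).
For them, with $s=1$ and $x=\lambda+2$,
$$G=x^5+\tfrac{61}4x^3-\left(84x^2+\tfrac{1559}4x+492\right).$$
The quadratic in parentheses has negative discriminant, so $G$ has no root
$x\leq0$. By Descartes' rule it has one positive root. Hence $M=1$ for these
angles. Thus $M$ is not determined by the integer parts of the angles.}
\end{example}

\begin{thebibliography}{9}
\bibitem{CZ} Z.~Chen and S.~Zhang, Exact counting of spherical metrics with one
conical singularity on rectangular tori, arXiv:2608.30174.
\bibitem{EGT2} A.~Eremenko, A.~Gabrielov and V.~Tarasov, Metrics with four conic
singularities and spherical quadrilaterals, arXiv:1409.1529.
\bibitem{EGT3} A.~Eremenko, A.~Gabrielov and V.~Tarasov, Spherical quadrilaterals
with three non-integer angles, J.~Math. Phys. Anal. Geom., 12 (2016) 134--167,
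arXiv:1504.02928.
\bibitem{ET} A.~Eremenko and V.~Tarasov, Fuchsian equations with three
non-apparent singularities, SIGMA, 14 (2018) 058, arXiv:1801.08529.
\bibitem{EY} A.~Eremenko and P.~Yuditskii, Comb functions, arXiv:1109.1464.
\bibitem{Gab} A.~Gabrielov, Classification of generic spherical quadrilaterals,
Arnold Math.~J., 9 (2023) 151--203.
\end{thebibliography}
\end{document}
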